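\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sph}{\mathbb S}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}

\title{The earring correspondence is a Lagrangian surgery}
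\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The earring and bypass tangles determine Lagrangian immersions of a genus three surface into a product of two pillowcases. Herald and Kirk computed their action on regular homotopy classes of curves. We show that both immersions are covered by embeddings into a product of punctured tori, and that these embeddings are Hamiltonian isotopic to the Lagrangian surgery of the diagonal and the antidiagonal. We then compute, up to exact regular homotopy, the action of either marking on Lagrangians in the product of the pillowcase with any symplectic manifold, including all bounded subanalytic ones. This solves a problem of Herald and Kirk. Answering another of their questions, we prove that the Fukaya algebra of either immersion is flat.
\end{abstract}

\maketitle

\section{Introduction}

Placing an \emph{earring} or a \emph{bypass} on one strand of the product tangle $(S^2,4)\times[0,1]$ turns the identity morphism of the Conway sphere into a non-trivial one. Markings of this kind keep reducible connections out of singular instanton homology \cite{KM1,KM2}. This article determines their effect on traceless $SU(2)$ character varieties.

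Let $T=\CC/2\pi\ZZ[i]$, with coordinate $z=\gamma+i\theta$, area form $\omega=d\gamma\wedge d\theta$, and involution $\iota(z)=-z$. The traceless character variety of the Conway sphere is the \emph{pillowcase} $P=T/\iota$. The four fixed points of $\iota$, and their images in $P$, are called \emph{corners}, and $T^*$, $P^*$ denote their complements. A superscript minus reverses the sign of a symplectic form.

After a holonomy perturbation of small size $s\ne0$, the traceless character variety $\natural_s$ of either marked tangle is a closed surface of genus three, and restriction to the boundary is a Lagrangian immersion
\[
u_s=(\pi_0,\pi_1):\natural_s\to P^{*-}\times P^*
\]
\cite{CHKK,HK}. We use the same notation for both markings, and we identify the two boundary pillowcases using the product structure (the map $\Psi$ of \cite{HK}).

The main theorem of Herald and Kirk \cite[Theorem B]{HK} says that, up to regular homotopy, composition with $u_s$ doubles an immersed circle and replaces an arc joining corners by a figure eight. They close with two problems. The first asks whether the Fukaya $A_\infty$ algebra of $u_s$ is flat, whether it is unobstructed, and what its bounding cochains are \cite[\S8.1]{HK}. The second asks for an extension of their theorem from curves to Lagrangians in products of pillowcases, together with a suitable class of such Lagrangians \cite[\S8.2]{HK}.

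\medskip

Our first result is a normal form. The diagonal and antidiagonal
\[
\Delta_\pm=\{(z,\pm z)\}\subset T^-\times T
\]
are Lagrangian tori which meet transversely in four points. Lagrangian surgery at these points, with four identical necks, gives a genus five surface $\Delta_+\#\Delta_-\subset T^{*-}\times T^*$ (Definition \ref{profile}).

\begin{theoremABC}\label{A}
For either marking and all small $s\ne0$, the following hold.
\begin{enumerate}
\item The immersion $u_s$ has exactly six double points, all transverse.
\item It is covered by a Lagrangian \emph{embedding} $\hat u_s$ of a genus five surface in $T^{*-}\times T^*$.
\item A compactly supported Hamiltonian isotopy of $T^{*-}\times T^*$, commuting with $(\iota,\iota)$, carries the image of $\hat u_s$ to $\Delta_+\#\Delta_-$.
\end{enumerate}
In particular, the Hamiltonian isotopy class of the image of $\hat u_s$ depends neither on $s$ nor on the marking.
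\end{theoremABC}

Now let $M$ be any symplectic manifold. In Section \ref{corr} we define \emph{good} Lagrangian immersions $g:L\to M^-\times P^*$, and the set $[\Lag(M^-\times P^*)]$ of their regular homotopy classes. The \emph{figure eight double} $F8(g)$ is built by deleting the part of $L$ which lies over small disks about the corners and doubling what remains. The $P^*$ coordinate is rotated once around the corner in passing from one copy to the other.

\begin{theoremABC}\label{B}
Let $g:L\to M^-\times P^*$ be good. For either marking and all small $s\neq0$, $g$ is composable with $u_s$, and $(u_s)_*(g)$ is joined to $F8(g)$ by an exact Lagrangian regular homotopy. Both markings induce the same well-defined endomorphism
\[
\lim_{s\to0}(u_s)_*=F8:[\Lag(M^-\times P^*)]\to[\Lag(M^-\times P^*)].
\]
The same is true for exact regular homotopy classes.
\end{theoremABC}

When $M$ is a point this recovers the theorem of \cite{HK}, with the added conclusion that the homotopy is exact. When $M$ is a product of copies of $P^*$ it solves the second problem. Goodness is a mild condition: it holds for \emph{every} bounded subanalytic Lagrangian, however singular its closure (Proposition \ref{examples}). So Theorem \ref{B} describes the effect of marking a Conway sphere in the boundary of an arbitrary tangle, whatever the other boundary components are (Corollary \ref{tangles}).

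\begin{theoremABC}\label{C}
For either marking and all small $s\ne0$, the immersion $u_s$ is exact for a suitable primitive of the symplectic form, and it bounds no continuous teardrop. Its Fukaya $A_\infty$ algebra is flat. Hence $u_s$ is unobstructed, with bounding cochain zero.
\end{theoremABC}

This settles the first two parts of the first problem. We do not classify the remaining bounding cochains.

\subsection{Relation to \cite{CHKK} and \cite{HK}}
Cazassus, Herald, Kirk and Kotelskiy \cite{CHKK} introduced a model for $u_s$ whose components are a fold and a fold precomposed with four Dehn twists. They showed that, for the earring, $u_s$ is homotopic to the model as a continuous map. The image of $\Delta_+\#\Delta_-$ in $P^*\times P^*$ is a model of this type. Herald and Kirk \cite{HK} proved that both components of $u_s$ are folds. They obtained the action on curves from an exact calculation along one edge of the pillowcase.

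From \cite{HK} we take the defining equations, the Lagrangian property, the coordinates near the corners, and two symmetries. The expansions of Section \ref{expansions} overlap with theirs, and we derive what we need. There are three new steps. We estimate $\pi_1$ uniformly in $s$ and in the distance to the corners. We choose the lift to $T\times T$ which separates the two sheets of $u_s$. Finally, we deform $u_s$ itself, keeping enough control of its folds that the deformation can be composed with any good Lagrangian.

\subsection{Context}
The figure eight curve first appeared for the trivial tangle in \cite{HHK}. Lagrangian surgery is due to Lalonde--Sikorav \cite{LS} and Polterovich \cite{Pol}. Excluding teardrops by lifting to a cover is a standard device; see \cite{Ab,RF}. Our use of curve selection follows Milnor \cite{Mi}.

Smith \cite{Sm} studies a tangle with three Conway spheres in its boundary, and shows that the conjecture of \cite{CHKK} on instanton homology requires non-zero bounding cochains for some tangles. Wuebben \cite{Wu} has recently matched pillowcase and instanton homology for the $(-2,3,q)$ pretzel knots. In both works the earring enters through curves in a single pillowcase. We know of no earlier answer to the two problems above.

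\section{Summary of \cite{HK} and the symmetry group}

View $SU(2)$ as the unit quaternions, write $\bar a=a^{-1}$, and let $\Sph$ be the sphere of imaginary unit quaternions. The pillowcase is the set of conjugacy classes of triples $(a,b,f)$ of elements of $\Sph$ with $\Real(ba\bar f)=0$. The point $[z]\in P$ is the class of
\begin{equation}\label{slice}
(a,b,f)=(\bi,\ e^{\gamma\bk}\bi,\ e^{\theta\bk}\bi).
\end{equation}
Given $s\in\RR$ and $(z,h)\in T\times\Sph$, define $a,b,f$ by (\ref{slice}) and put
\begin{equation}\label{words}
p=e^{s\Ima(bh)},\qquad q=e^{s\Ima(f\bar ah)},\qquad c=\bar q\bar p\,b\,pq,\qquad d=\bar q\bar p\,h\,pq\,\bar ha.
\end{equation}
Define $G=(G_1,G_2)$ by
\[
G=\begin{cases}\big(\Real(pq\bar ha\bar h),\ \Real(pq\bar ha)\big)&\text{for the earring,}\\
\big(\Real(d),\ \Real(\bar ha)\big)&\text{for the bypass.}\end{cases}
\]

\begin{proposition}[{\cite[\S2 and Theorem A]{HK}; see also \cite{CHKK,CHK}}]\label{recall}
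For small $s\ne0$, $\natural_s$ is the quotient of $\{G=0\}\subset T\times\Sph$ by the free involution $\hat\iota(z,h)=(-z,-\bi h\bi)$. The restriction maps are $\pi_0=[a,b,f]$ and $\pi_1=[d,c,f]$, and $u_s$ is a Lagrangian immersion into $P^{*-}\times P^*$.
\end{proposition}

The substitution $(s,h)\mapsto(-s,-h)$ fixes $p,q,c,d$ and preserves $\{G=0\}$. It identifies $u_{-s}$ with $u_s$, so we only consider $u_s$ for $s>0$.

On $\Sph\setminus\{\pm\bi\}$ write $h=\nu\bi+\sqrt{1-\nu^2}\,e^{\tau\bi}\bj$. Define complex and real coordinates by
\[
\zeta(z)=\sin\gamma+i\sin\theta,\qquad x+iy=e^{-i\tau}\zeta(z).
\]
Let $r$ denote flat distance to the nearest corner, on $T$ or on $P$.

Let $\Gamma\cong(\ZZ/2)^3$ be the group of isometries of $T$ generated by $\iota$ and the translations by $\pi$ and $\pi i$. It is transitive on the corners, and it acts diagonally on $T\times T$ and $P\times P$. It acts on the coordinates $(z,\nu,\tau)$ through the generators
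\[
\hat\iota:(-z,\nu,\tau+\pi),\qquad W_1:(z+\pi+\pi i,-\nu,\tau+\pi),\qquad W_2:(z+\pi,-\nu,\pi-\tau).
\]
The maps $W_1,W_2$ are those of \cite[\S5.3]{HK}.

\begin{lemma}\label{sym}
This action preserves $x$ and $\{G=0\}$, and $(\pi_0,\pi_1)$ is equivariant.
\end{lemma}

\begin{proof}
Invariance of $x=\cos\tau\sin\gamma+\sin\tau\sin\theta$ is immediate. The map $W_1$ multiplies $(a,b,f,h)$ by the signs $(+,-,-,-)$. The map $W_2$ multiplies by $(-,+,-,+)$ and then conjugates by $\bk$. Both sign changes fix $p$ and $q$, change $G_1,G_2$ at most by signs, and multiply $(d,c,f)$ by the same signs as $(a,b,f)$.
\end{proof}

\section{Expansions in $s$ and the lift to the torus}\label{expansions}

\subsection{The first order terms}
When $s=0$, both markings have $G=(0,\nu)$. So $G_1/s$ is analytic, and we let $\VV$ be the zero set of $(G_1/s,G_2)$ in $(-s_0,s_0)\times T\times\Sph$, for a small $s_0$. Let $V_s$ be its fiber over $s$.

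Conjugate by $e^{-\tau\bi/2}$. This fixes $a=\bi$ and makes $h=\nu\bi+\sqrt{1-\nu^2}\,\bj$. In the basis $\bi,\bj,\bk$ we then have
\begin{equation}\label{gauge}
\begin{aligned}
b&=(b_1,b_2,b_3)=(\cos\gamma,\ \sin\gamma\cos\tau,\ -\sin\gamma\sin\tau),\\
f&=(f_1,f_2,f_3)=(\cos\theta,\ \sin\theta\cos\tau,\ -\sin\theta\sin\tau),
\end{aligned}
\end{equation}
and $y=b_3+f_2$. Below, $O(s^k)$ means $s^k$ times a smooth function.

\begin{lemma}\label{first}
For either marking, $\VV$ is a smooth manifold, $s:\VV\to(-s_0,s_0)$ is a proper submersion, and $V_0=\{\nu=y=0\}$. On $\VV$, the triple $(d,c,f)$ is conjugate to a smoothly varying triple $(\bi,c',f')$ with
\begin{equation}\label{cf}
\begin{aligned}
c'&=b+2sf_1\,(-b_3,\,0,\,b_1)+O(s^2),\\
f'&=f+2sb_1\,(-f_2,\,f_1,\,0)+O(s^2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
First set $\nu=0$, so that $h=\bj$ and $\bar ha=\bk$. Then $pq=1+sn+O(s^2)$, where
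\[
n=b\times\bj+\bk\times f=(-y,\ f_1,\ b_1).
\]
Equation (\ref{words}) gives
\begin{equation}\label{cd}
c=b-2s\,n\times b+O(s^2),\qquad d=(\bj-2s\,n\times\bj)\bk+O(s^2)=\bi-2sb_1\bj-2sy+O(s^2).
\end{equation}
Thus, at $s=\nu=0$, the function $G_1/s$ equals $\Real(n\bi)=y$ for the earring and $-2y$ for the bypass. This identifies $V_0$.

On $\{y=0\}$ we have $dy\ne0$. Indeed $\partial_\tau y=-x$, and where $x=y=0$ we have $dy=\pm\cos\tau\,d\theta\pm\sin\tau\,d\gamma$. So $V_0$ is cut out transversely, which proves the first sentence.

On $\VV$, both $\nu$ and $y$ are $O(s)$. Hence (\ref{cd}) holds there with $y$ replaced by $0$. Rotate $d$ to $\bi$ about the axis $d\times\bi$. This rotation is smooth for $d$ near $\bi$, and it has the form $v\mapsto v+2sb_1\,\bk\times v+O(s^2)$. It takes $c$ to $b-2sf_1\,\bj\times b+O(s^2)$ and $f$ to $f+2sb_1\,\bk\times f+O(s^2)$. These are the formulas (\ref{cf}).
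\end{proof}

Put $\hS=V_0$ and $\Sigma=\hS/\hat\iota$, and let $w:\hS\to T$ be the projection. It maps each half $\hS^\pm=\{\pm x>0\}$ diffeomorphically onto $T^*$, with $e^{i\tau}=\pm\zeta(w)/|\zeta(w)|$. It collapses the four circles $\{x=0\}$ to the corners. So $\hS$ has genus five.

Near the circle over the corner $0$, the functions $(s,x,\tau)$ are coordinates on $\VV$. Choose a $\Gamma$-invariant lift of $\partial_s$ to $\VV$ which is the coordinate vector field near this circle. Its flow identifies each $V_s$ with $\hS$, and hence $\natural_s$ with $\Sigma$. Near the circle, $\zeta(w)=xe^{i\tau}$ for every $s$.

\subsection{Uniform estimates}
Call a map $\phi:T^*\to T$ \emph{$K$-close to the identity} if
\begin{equation}\label{close}
|\phi(w)-w|\le Ks\quad\text{and}\quad\|D\phi(w)-\mathrm{Id}\|\le Ks/r(w)\qquad\text{for all }w\in T^*.
\end{equation}

\begin{proposition}\label{lift}
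For small $s>0$, $u_s$ is covered by a $\Gamma$-equivariant Lagrangian immersion $\hat u_s=(z_0,z_1):\hS\to T^{*-}\times T^*$ with the following properties. The positive constants $C$ and $r_1$ do not depend on $s$.
\begin{enumerate}
\item On $\hS^\pm$, the maps $z_0$ and $\pm z_1$, as functions of $w$, are $C$-close to the identity.
\item Near the corner $0$, put $x=2st$. Then $\frac1{2s}\hat u_s$, as a function of $(s,t,\tau)$, extends smoothly to $s=0$, where it is the embedding
\[
H(t,\tau)=e^{i\tau}\big(t-i,\ \sqrt{1+t^2}\big)\in\CC\times\CC.
\]
\item If $|z_0|\le r_1$, then $\Ima\big(\zeta(z_1)/\zeta(z_0)\big)>0$.
\item Let $\Phi=|\zeta|$. On compact subsets of $\hS^\pm$ we have $\pm z_1=z_0\pm2s\,i\nabla\Phi(z_0)+O(s^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_0$ be the projection $V_s\to T$.

\emph{Away from the corners.} On a compact subset of $\hS^\pm$, the map $\pi_1$ is smooth in $s$ and equals $\pi_0$ at $s=0$. Define $z_1$ by requiring $\pm z_1$ to be the lift of $\pi_1$ near $z_0$. This definition is equivariant, and (1) holds on such a subset by smoothness.

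Write $\pm z_1=\gamma'+i\theta'$. The first components of $c'$ and $f'$ are $\cos\gamma'$ and $\cos\theta'$. So (\ref{gauge}) and (\ref{cf}) give
\[
\gamma'=\gamma-2s\cos\theta\sin\tau+O(s^2),\qquad\theta'=\theta+2s\cos\gamma\cos\tau+O(s^2).
\]
(The coefficients of $s$ are determined where $\sin\gamma\sin\theta\neq0$, and elsewhere by continuity.) Substituting $e^{i\tau}=\pm\zeta/|\zeta|+O(s)$ proves (4).

\emph{Near the corner $0$.} For a triple $(\bi,b,f)$ representing a point $[z]\in P$, set
\[
Z^\pm=(b_2+ib_3)\pm i(f_2+if_3).
\]
Any such triple has the form (\ref{gauge}) for some $\tau$, and then $Z^+=e^{-i\tau}\zeta(z)$ and $Z^-=e^{-i\tau}\overline{\zeta(z)}$. Therefore
\begin{equation}\label{Z}
|Z^+|=|Z^-|,\qquad Z^+\overline{Z^-}=\zeta(z)^2.
\end{equation}
Use the subscript $0$ for the triple $(\bi,b,f)$ and $1$ for $(\bi,c',f')$. Then $Z_0^+=x+iy$ and $\overline{Z_0^-}=e^{2i\tau}Z_0^+$. By (\ref{cf}),
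\begin{equation}\label{Z1}
Z_1^+=Z_0^++4is\,b_1f_1+O(s^2),\qquad Z_1^-=Z_0^-+O(s^2).
\end{equation}

Write $y=sY$ with $Y$ smooth. The functions $Z_0^\pm$ vanish on the circle $\{s=x=0\}$, and $b_1f_1=1$ there. Insert (\ref{Z1}) into $|Z_1^+|^2=|Z_1^-|^2$, subtract $|Z_0^+|^2=|Z_0^-|^2$, and divide by $s^2$. On the circle the result is $8Y+16=0$. Consequently
\[
Z_0^+=x-2is+sE_0,\qquad Z_1^+=x+2is+sE_1,\qquad Z_1^-=Z_0^-+sE_2,
\]
where each $E_j$ is a smooth function of $(s,x,\tau)$ which vanishes on the circle.

Introduce polar coordinates
\[
x+2is=\rho e^{i\alpha},\qquad0\le\rho\le\rho_0,\quad0\le\alpha\le\pi,
\]
with $\rho_0$ small. Each $E_j/\rho$ is smooth in $(\rho,\alpha,\tau)$, including at $\rho=0$. By (\ref{Z}), we can therefore lift $\pi_1$ to a map $z_1$ so that
\begin{equation}\label{neck}
\zeta(z_0)=\rho e^{i(\tau-\alpha)}(1+sA_0),\qquad\zeta(z_1)=\rho e^{i\tau}(1+sA_1),
\end{equation}
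with $A_0,A_1$ smooth in $(\rho,\alpha,\tau)$. At $\alpha=0$ this gives $z_1=z_0$, and at $\alpha=\pi$ it gives $z_1=-z_0$. So it agrees with the lift chosen away from the corners. It also satisfies $z_1\circ\hat\iota=-z_1$, since the sign can be read off from (\ref{neck}). Translating to the other corners completes the equivariant lift.

If $x=2st$, then $\rho=2s\sqrt{1+t^2}$ and $\alpha=\operatorname{arccot}t$. Since the derivative of $\zeta$ at $0$ is the identity, (\ref{neck}) proves (2). Since $2s=\rho\sin\alpha$, it also gives
\[
\Ima\big(\zeta(z_1)/\zeta(z_0)\big)\ge\sin\alpha\,(1-\mathrm{const}\cdot\rho).
\]
This proves (3).

It remains to prove (1) in this chart. We have $\rho-x=2s\tan(\alpha/2)$ for $x>0$ and $\rho+x=2s\cot(\alpha/2)$ for $x<0$. Hence on $\hS^\pm$ both $\zeta(z_0)-\zeta(w)$ and $\pm\zeta(z_1)-\zeta(w)$ equal $s$ times a smooth function on the compact set $\{(\rho,\alpha,\tau):\pm\cos\alpha\ge0\}$. As $\zeta$ is an odd local diffeomorphism, the same is true of $z_0-w$ and $\pm z_1-w$. For fixed $s$, the derivatives of $\rho$, $\alpha$ and $\tau$ with respect to $w$ are bounded by a constant times $1/|w|$. This gives (\ref{close}).
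\end{proof}

\section{The isotopy to a Lagrangian surgery}

\subsection{The model}

\begin{definition}\label{profile}
A \emph{profile} is a number $\delta\in(0,1)$ together with a smooth function $\eta:\RR\to\RR$ such that $\eta'(0)<0$ and, for $t>0$:
\begin{itemize}
\item $|\eta(t)|<\pi/2$ and $|\eta(-t)-\pi|<\pi/2$;
\item $\eta(t)=0$ and $\eta(-t)=\pi$ whenever $\delta\sqrt{1+t^2}\ge1$.
\end{itemize}
Its \emph{neck} is the annulus
\[
\big\{(z,e^{i\eta(t)}z)\ :\ t\in\RR,\ |z|=\delta\sqrt{1+t^2}\big\}\subset\CC^-\times\CC.
\]
Define $\Delta_+\#\Delta_-$ by replacing the part of $\Delta_+\cup\Delta_-$ over the unit disk about each corner by the corresponding part of a translate of the neck. Let $\mu_{\delta,\eta}$ denote the induced immersion of $(\Delta_+\#\Delta_-)/(\iota,\iota)$ into $P^{*-}\times P^*$.
\end{definition}

The neck is embedded. It is Lagrangian because $-\omega\oplus\omega$ restricts to $|z|\,d|z|\wedge d\eta=0$. In the linear symplectic coordinates $\frac1{\sqrt2}\big(z_1+\bar z_0,\ -i(z_1-\bar z_0)\big)$, the two planes are $\RR^2$ and $i\RR^2$. The neck is swept out by the unit circle of $\RR^2$ multiplied by $\sqrt2|z|e^{i\eta(t)/2}$, so it is the surgery handle of \cite{Pol}.

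Any two profiles are joined by a path of profiles: decrease the larger $\delta$, and then interpolate $\eta$ linearly.

\begin{definition}
Let $0<\ep<1$. An immersion $(\pi_0,\pi_1)$ of a closed surface into $P^*\times P^*$ or $T^*\times T^*$ is \emph{$\ep$-round} if, at each critical point of $\pi_0$, we have $r\circ\pi_0\le\ep$ and the image of $d\pi_0$ contains a vector $v$ with $|dr(v)|<\ep|v|$.
\end{definition}

The first component of $\mu_{\delta,\eta}$ is a fold along the circles $\{r=\delta\}$. So $\mu_{\delta,\eta}$ is $\ep$-round if $\delta\le\ep$.

\subsection{The deformation}

\begin{theorem}\label{deform}
For each $\ep\in(0,1)$ there is $s_\ep>0$ with the following property. If $0<s<s_\ep$ and $(\delta,\eta)$ is a profile with $\delta\le\ep$, then there is a smooth path of $\Gamma$-equivariant, $\ep$-round Lagrangian embeddings $\hS\to T^{*-}\times T^*$ from $\hat u_s$ to a parameterization of $\Delta_+\#\Delta_-$.
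\end{theorem}

Write $T(\varrho)=\{r\ge\varrho\}\subset T$. The proof uses one elementary fact.

\begin{lemma}\label{graph}
If $\phi$ is $K$-close to the identity and $Ks$ is small, then $\phi$ embeds $T(10Ks)$, and the image of this set contains $T(11Ks)$.
\end{lemma}

\begin{proof}
On $T(10Ks)$, the derivative of $E(w)=\phi(w)-w$ has norm at most $1/10$. If $\phi(w)=\phi(w')$, then $|w-w'|\le2Ks$, so $w$ and $w'$ are joined in $T(10Ks)$ by a path of length at most $2|w-w'|$. Hence $|w-w'|\le\frac15|w-w'|$, and $w=w'$. For $z\in T(11Ks)$, the map $w\mapsto z-E(w)$ is a contraction of the closed disk of radius $Ks$ about $z$. Its fixed point is a preimage of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
\emph{Step 1: moving the two sheets onto $\Delta_\pm$.} Near $\Delta_\pm$ use the coordinates
\[
\xi=\pm z_1-z_0\in\CC,\qquad m=z_0+\tfrac12\xi\in T.
\]
In real components, the symplectic form is $d(\xi_1dm_2-\xi_2dm_1)$.

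On $\hS^\pm$, the map $m$ is $C$-close to the identity, by Proposition \ref{lift}(1). By Lemma \ref{graph}, the part of $\hat u_s(\hS^\pm)$ with $m\in T(11Cs)$ is the graph of a function $\xi_\pm(m)$. The chain rule gives
\[
|\xi_\pm|\le2Cs,\qquad\|D\xi_\pm\|\le3Cs/r.
\]
Since the graph is Lagrangian, $\xi_2dm_1-\xi_1dm_2$ is a closed $\Gamma$-invariant form on $T(11Cs)$. The quotient $T(11Cs)/\Gamma$ is a disk. Therefore $\xi_\pm=i\nabla S_\pm$ for a $\Gamma$-invariant function $S_\pm$.

Let $R\ge12C$ be a constant, to be fixed in a moment. Normalize $S_\pm$ to vanish at the point $m=Rs$. By integration and invariance, $|S_\pm|\le10CRs^2$ on all four annuli $\{Rs\le r\le2Rs\}$. Fix a smooth function $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0\le\lambda\le1$, put
\[
S^\lambda_\pm=\big(1-\lambda\chi(r/Rs)\big)S_\pm.
\]
The first two derivatives of $\chi(r/Rs)$ are bounded by constant multiples of $(Rs)^{-1}$ and $(Rs)^{-2}$, and they are supported in these annuli. It follows that
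\[
|\nabla S^\lambda_\pm|\le C's,\qquad\|\nabla^2S^\lambda_\pm\|\le C's/r,
\]
where $C'$ depends on $C$ and $\chi$ but \emph{not on $R$}.

Replace $\xi_\pm$ by $i\nabla S_\pm^\lambda$, keeping $m$ fixed as a function on $\hS^\pm$. This defines equivariant Lagrangian immersions $(z_0^\lambda,z_1^\lambda)$ of $\hS$, equal to $\hat u_s$ where $r(m)\le Rs$. On $\hS^\pm$, the maps $z_0^\lambda$ and $\pm z_1^\lambda$ are $K$-close to the identity, for a constant $K\ge C$ independent of $R$, $\lambda$ and $s$. Now fix $R=100K$, and take $s$ small.

To see that these immersions are $\ep$-round embeddings into $T^*\times T^*$, cover $\hS$ by two regions.

The \emph{outer region} is $\{r(w)\ge10Ks\}$. Here $r(z_0^\lambda)$ and $r(z_1^\lambda)$ are at least $9Ks$. By Lemma \ref{graph}, $z_0^\lambda$ embeds each of the two halves of this region. A point $(z_0,z_1)$ in the image of both halves would have $z_1$ and $-z_1$ within $2Ks$ of $z_0$. This is impossible, since the distance from $z_1$ to $-z_1$ is $2r(z_1)\ge18Ks$.

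The \emph{inner region} is $\{r(w)\le20Ks\}$. It consists of four annuli, on which nothing has been changed. The annulus over the corner $0$ lies in $\{|t|\le10K\}$. By Proposition \ref{lift}(2), the rescaled map converges smoothly there to the embedding $H$. So for small $s$ this annulus is embedded, $r(z_0)\le21Ks\le\ep$ on it, and $v=\partial_\tau z_0$ satisfies $|dr(v)|<\ep|v|$. The other three annuli are translates.

Two points with the same value of $z_0^\lambda$ have $|w-w'|\le2Ks$. They therefore lie both in the outer region or both in one inner annulus. This proves injectivity. All critical points of $z_0^\lambda$ lie in the inner region, which proves roundness.

\smallskip
\emph{Step 2: straightening the necks.} At $\lambda=1$ the surface agrees with $\Delta_+\cup\Delta_-$ over $T(4Rs)$. Take its part near the corner $0$, scale by $1/2s$, and extend by the two planes. The result is a Lagrangian annulus $N_s\subset\CC^-\times\CC$ which agrees with the planes where $|z_0|\ge2R$.

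By Proposition \ref{lift}(2), the rescaled quantities $m/2s$, $\xi/2s$ and $S_\pm/4s^2$ extend smoothly to $s=0$ on compact sets. So does the cutoff function. Thus $N_s$ is a smooth family for $s\ge0$, and $N_0$ is obtained by applying Step 1 to $H$.

The image of $H$ is invariant under simultaneous rotation of the two factors, and it lies in $\{|z_0|=|z_1|\}$. The latter condition says that $\xi\perp m$. So the generating functions of $H$ are radial, and $N_0$ has the same two properties.

For $|t|\le10K$, the surface $N_0$ agrees with $H$, on which $|z_0|=\sqrt{1+t^2}$ and $z_1/z_0=e^{i\operatorname{arccot}t}$. For $\pm t\ge5K$, the estimates of Step 1 pass to the limit. They show that $|z_0|$ has non-zero derivative in $t$ and that $|\pm z_1-z_0|\le K<|z_0|$. Hence $2sN_0$ is the neck of a profile $(2s,\eta_0)$.

Now fix $s$, and insert $2sN_{s'}$ at all four corners as $s'$ decreases from $s$ to $0$. The resulting surfaces are Lagrangian and $\Gamma$-invariant. They are embedded and $\ep$-round: for $s'>0$ each neck is a rescaling of one checked in Step 1, and its critical points still satisfy $r\le21Ks$.

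\smallskip
\emph{Step 3.} Join $(2s,\eta_0)$ to $(\delta,\eta)$ through profiles whose first entry is at most $\ep$. Concatenating the three steps gives a smooth path of invariant closed surfaces. Integrating an invariant lift of the path parameter parameterizes them equivariantly by $\hS$.
\end{proof}

\subsection{Exactness and double points}
A smooth family of Lagrangian immersions of $L$, with parameter $\lambda$ in an interval $J$, is \emph{exact} if the symplectic form pulls back to $d\lambda\wedge d\psi$ for some function $\psi$ on $L\times J$.

\begin{lemma}\label{exact}
Every closed $\Gamma$-invariant one-form on $\hS$ has an invariant primitive. Hence every smooth family of equivariant Lagrangian immersions $\hS\to T^{*-}\times T^*$ is exact, with $\psi$ invariant. The induced family of immersions of $\Sigma$ is exact as well.
\end{lemma}

\begin{proof}
The quotient $T/\Gamma$ is a sphere, in which the corners become one point. So $\hS/\Gamma$ is the union of two disks along their boundary, and $H^1(\hS;\RR)^\Gamma=H^1(S^2;\RR)=0$. For the second claim, apply this to the closed one-forms obtained by contracting the pulled back symplectic form with $\partial_\lambda$. Normalize their primitives to vanish at a base point.
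\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{deform} gives (2), and a path of embeddings from $\hat u_s$ to $\Delta_+\#\Delta_-$. By Lemma \ref{exact} the path is exact. Extend $\psi$ from the embedded surfaces to a compactly supported time-dependent function on $T^*\times T^*$, and average over $\Gamma$. With the appropriate sign, its Hamiltonian flow proves (3). The same argument, applied to a path of profiles, shows that the choice of profile is immaterial.

For (1), suppose that two distinct points of $\Sigma$ have the same image. Lift them to $\sigma,\sigma'\in\hS$ with $z_0(\sigma)=z_0(\sigma')$. Since $\hat u_s$ is injective, $z_1(\sigma')=-z_1(\sigma)$. Proposition \ref{lift}(3) and equivariance then force $r(z_0)>r_1$. We may assume $r_1<\pi/2$.

Over $T(r_1)$ the map $z_0$ embeds each half, so $\sigma$ and $\sigma'$ lie in opposite halves. By Proposition \ref{lift}(4), the equation $z_1(\sigma')=-z_1(\sigma)$ becomes
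\[
\nabla\Phi(z_0)+O(s)=0.
\]
Conversely, each solution gives a double point, which is transverse exactly when the solution is non-degenerate. The function $\Phi^2=\sin^2\gamma+\sin^2\theta$ has twelve critical points in $T^*$. They are non-degenerate and lie in $T(\pi/2)$. So for small $s$ there are exactly twelve solutions, all non-degenerate, and they descend to six points of $P^*$.
\end{proof}

The perturbation defining $u_s$ is not invariant under the mapping class group of the Conway sphere. The Hamiltonian isotopy class of the lift, however, is.

\begin{corollary}
Let $\phi(z)=Bz+z'$, with $B\in SL_2(\ZZ)$ and $z'$ a corner. Then $\hat u_s(\hS)$ is Hamiltonian isotopic in $T^{*-}\times T^*$ to its image under $\phi\times\phi$.
\end{corollary}

\begin{proof}
By Theorem \ref{A} it suffices to treat $\Delta_+\#\Delta_-$, with $\delta$ very small. The map $\phi\times\phi$ preserves $\Delta_\pm$ and replaces each neck $N$ by $(B\times B)N$. Join $B$ to the identity by a path $B_\lambda$ in $SL_2(\RR)$. The necks $(B_\lambda\times B_\lambda)N$ agree with the two planes outside a small ball. Inserting them gives a $\Gamma$-invariant Lagrangian isotopy, which is Hamiltonian by Lemma \ref{exact}.
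\end{proof}

\subsection{Flatness}
Let $\varphi$ be a continuous map of the closed disk to $P^*\times P^*$, and let $\sigma:[0,2\pi]\to\Sigma$ be a path with $\varphi(e^{it})=u_s(\sigma(t))$. The pair is a \emph{teardrop} if $\sigma(0)\ne\sigma(2\pi)$.

The curvature $\mathfrak m_0$ of the Fukaya algebra is defined by the moduli spaces of stable pseudoholomorphic disks with one boundary marked point, at which the boundary may switch branches \cite{AJ,Fu}. Non-compactness of $P^*\times P^*$ causes no difficulty. Use an almost complex structure which is the standard product wherever either coordinate is near a corner. The open mapping theorem then confines all polygons with boundary on $u_s$ to a compact set.

\begin{proof}[Proof of Theorem \ref{C}]
Choose a primitive of $\omega$ on $T^*$ and average it over $\Gamma$. The result $\vartheta$ descends to $P^*$. The form $z_1^*\vartheta-z_0^*\vartheta$ on $\hS$ is closed and invariant. By Lemma \ref{exact}, $u_s$ is exact for $-\vartheta\oplus\vartheta$.

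By Theorem \ref{A}, $u_s$ lifts to an embedding $\tilde u_s$ of $\Sigma$ into the double cover $(T^*\times T^*)/(\iota,\iota)$ of $P^*\times P^*$. Given $(\varphi,\sigma)$ as above, lift $\varphi$ to $\tilde\varphi$ with $\tilde\varphi(1)=\tilde u_s(\sigma(0))$. By uniqueness of path lifting, $\tilde\varphi(e^{it})=\tilde u_s(\sigma(t))$ for all $t$. Since $\tilde u_s$ is injective, $\sigma(0)=\sigma(2\pi)$. So there are no teardrops. By exactness, every such $\varphi$ has symplectic area zero.

A stable disk with one boundary marked point, precomposed with a collapsing map, gives such a pair $(\varphi,\sigma)$ of the same area. All its components are therefore constant. A constant map with only one marked point is not stable. So the moduli spaces are empty, and $\mathfrak m_0=0$.
\end{proof}

\section{The correspondence on $\Lag(M^-\times P^*)$}\label{corr}

\subsection{Lagrangian composition}
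Let $g=(g_M,g_0):L\to M^-\times P^*$ and $u=(\pi_0,\pi_1):\Sigma\to P^{*-}\times P^*$ be Lagrangian immersions. They are \emph{composable} if $g_0$ is transverse to $\pi_0$. In that case
\[
u_*(g):\{(\ell,\sigma)\in L\times\Sigma:g_0(\ell)=\pi_0(\sigma)\}\to M^-\times P^*,\qquad(\ell,\sigma)\mapsto(g_M(\ell),\pi_1(\sigma)),
\]
is a Lagrangian immersion \cite{We,WW}.

The closure of the smooth part of a character variety may be singular, so we work with Whitney stratified sets. These are locally closed subsets of manifolds, and a smooth map on such a set is the restriction of a smooth map on a neighborhood. Strata need not be connected. We use two standard facts \cite[Part I, Chapter 1]{GM}.
\begin{itemize}
\item If a smooth map is transverse to a closed submanifold on every stratum, then the preimage is Whitney stratified.
\item (Thom's first isotopy lemma.) A proper smooth map to an open interval which is a submersion on every stratum is trivialized by a stratum-preserving homeomorphism, which is a diffeomorphism on each stratum.
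\end{itemize}

\subsection{Good Lagrangians}

\begin{definition}\label{good}
Let $0<\ep<1$. A Lagrangian immersion $g:L\to M^-\times P^*$ is \emph{$\ep$-good} if $L$ is an open stratum of a Whitney stratified set $X$ such that:
\begin{enumerate}
\item $g_0$ extends to a proper smooth map $g_0:X\to P^*$;
\item if $\ell$ lies in a stratum $Y$ and $r(g_0(\ell))\le\ep$, then $dg_0(T_\ell Y)$ contains a vector $v\ne0$ with $dr(v)\ge\ep|v|$.
\end{enumerate}
It is \emph{good} if it is $\ep$-good for some $\ep$.

An \emph{$\ep$-good homotopy} is a smooth family $g^\lambda$ of Lagrangian immersions of $L$, over an open interval $J\supset[0,1]$, satisfying the same conditions with a parameter. That is, $L\times J$ is an open stratum of a Whitney stratified set $X$, the map $(g_0,\lambda)$ extends to a proper smooth map $X\to P^*\times J$, the function $\lambda$ is a submersion on every stratum, and (2) holds on every level set of $\lambda$.

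Let $[\Lag(M^-\times P^*)]$ be the set of good immersions modulo reparameterization and good homotopies. Exact regular homotopy classes are defined in the same way, using only exact good homotopies.
\end{definition}

If $g_0$ is proper one may take $X=L$. Condition (2) then says that $L$ approaches the corners with bounded spiraling. For compact $L$, every Lagrangian immersion and every Lagrangian regular homotopy is good.

In the next statement, $P$ is embedded in $\RR^3$ by the characters $(\cos\gamma,\cos\theta,\cos(\gamma-\theta))$.

\begin{proposition}\label{examples}
A Lagrangian immersion $g:L\to M^-\times P^*$ is good in each of the following cases.
\begin{enumerate}
\item $L$ is the interior of a compact manifold with boundary. Near each boundary point, in a coordinate centered at a corner, $g_0=[\varrho\phi]$, where $\varrho$ is a boundary defining function and $\phi$ is smooth and non-zero up to the boundary.
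\item $L$ is a bounded subanalytic real analytic submanifold of $\RR^N$, and $g_0$ is the restriction of an analytic map $\RR^N\to\RR^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), take $X=L$. In a collar, the vector $\partial_\varrho(\varrho\phi)=\phi+\varrho\,\partial_\varrho\phi$ becomes radial uniformly as $\varrho\to0$.

In case (2), let $\bar L$ be the closure of $L$ and put $X=\bar L\cap g_0^{-1}(P^*)$. Since $\bar L$ is compact and maps to $P$, the map $X\to P^*$ is proper. It is smooth, as one sees by composing with a tubular retraction onto $P^*$.

The set $\bar L$ has a finite subanalytic Whitney stratification compatible with $L$ and with the preimage of the corners \cite{Ve,DM}. Merge the strata contained in $L$ into one stratum, which is open in $\bar L$. The Whitney conditions persist, because the top-dimensional strata are dense in $L$ and the tangent planes of $L$ vary continuously.

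For a stratum $Y$ of $X$, let $B\subset Y$ be the set of points where $dg_0(TY)$ contains no $v\ne0$ with $dr(v)\ge|v|/2$. It suffices to show that $r\circ g_0$ is bounded away from $0$ on $B$. Suppose not. The set $B$ is globally subanalytic. By curve selection \cite{DM}, there is a subanalytic curve $\ell(t)\in B$, smooth for small $t>0$, whose image under $g_0$ tends to a corner as $t\to0$.

Lift this image to a subanalytic curve $z(t)\in\CC\setminus\{0\}$ tending to $0$. It has a convergent Puiseux expansion $z(t)=\kappa t^k+\cdots$ with $\kappa\ne0$ and $k>0$. Therefore $t\dot z/z\to k$, and so $dr(\dot z)/|\dot z|\to1$. But $\dot z$ lies in $dg_0(T_{\ell(t)}Y)$, which contradicts $\ell(t)\in B$.
\end{proof}

\subsection{The figure eight double}
Let $g$ be $\ep$-good, and let $(\delta,\eta)$ be a profile with $\delta\le\ep$. By Definition \ref{good}(2), $\delta$ is a regular value of $r\circ g_0$. So $L_\delta=\{r\circ g_0\ge\delta\}$ is a manifold with boundary. Let $DL_\delta$ be its double. Where $r\circ g_0<1$, define a function $t$ by $r\circ g_0=\delta\sqrt{1+t^2}$, taking opposite signs on the two copies. Use $t$ as the collar coordinate of the double.

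Let $\Rot_\alpha$ be rotation by $\alpha$ about the nearest corner. The cone angle of $P$ is $\pi$, so $\Rot_\pi$ is the identity.

\begin{definition}
The \emph{figure eight double} $F8(g):DL_\delta\to M^-\times P^*$ equals $(g_M,\Rot_{\eta(t)}\circ g_0)$ where $r\circ g_0<1$, and equals $g$ elsewhere.
\end{definition}

Comparing with Definition \ref{profile} shows that
\begin{equation}\label{F8}
F8(g)=(\mu_{\delta,\eta})_*(g).
\end{equation}

\subsection{Composition in families}

\begin{lemma}\label{family}
Let $g^\lambda$ be an $\ep$-good homotopy. Let $u^\lambda:\Sigma\to P^{*-}\times P^*$ be a smooth family of $\ep$-round Lagrangian immersions over the same interval $J$. Then $g^\lambda$ and $u^\lambda$ are composable for all $\lambda$. After shrinking $J$ about $[0,1]$, the compositions $(u^\lambda)_*(g^\lambda)$ form a good homotopy. It is exact if both families are exact.
\end{lemma}

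\begin{proof}
Let $X$ be as in Definition \ref{good}, and put
\[
X'=\{(\ell,\sigma)\in X\times\Sigma\ :\ g_0(\ell)=\pi_0^{\lambda(\ell)}(\sigma)\}.
\]
We claim that this equation is transverse on each stratum, even with $\lambda$ held fixed. This is clear if $\sigma$ is a regular point of $\pi_0^\lambda$. Otherwise $r\le\ep$ at the common image point. Goodness then supplies a vector $v\ne0$ in the image of $dg_0$ with $dr(v)\ge\ep|v|$. Roundness supplies a vector $v'$ in the image of $d\pi_0^\lambda$ with $|dr(v')|<\ep|v'|$. These two vectors are linearly independent, which proves the claim.

It follows that $g^\lambda$ and $u^\lambda$ are composable, that $X'$ is Whitney stratified, and that $\lambda$ is a submersion on its strata. The map $\lambda:X'\to J$ is proper, because $\Sigma$ is compact and $X\to P^*\times J$ is proper. By Thom's lemma, the open stratum of $X'$ lying over $L\times J$ is diffeomorphic over $J$ to a product $L'\times J$.

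The compositions therefore form a smooth family of Lagrangian immersions of $L'$. The map $(\pi_1^\lambda(\sigma),\lambda)$ is smooth and proper on $X'$. After shrinking $J$, its first component avoids a neighborhood of the corners. So condition (2) is vacuous for a smaller $\ep$, and the family is a good homotopy.

On $L'\times J$ we have $g_0^*\omega=\pi_0^*\omega$, and hence
\[
-g_M^*\omega_M+\pi_1^*\omega=(-g_M^*\omega_M+g_0^*\omega)+(-\pi_0^*\omega+\pi_1^*\omega).
\]
If both families are exact, each bracket has the form $d\lambda\wedge d\psi$. So does their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $g$ is $\ep$-good and $0<s<s_\ep$. Dividing the path of Theorem \ref{deform} by $\hat\iota$ gives a family of $\ep$-round Lagrangian immersions from $u_s$ to $\mu_{\delta,\eta}$. It is exact by Lemma \ref{exact}. Apply Lemma \ref{family} to this family and the constant homotopy $g$. By (\ref{F8}), we obtain an exact good homotopy from $(u_s)_*(g)$ to $F8(g)$. In particular the class of $F8(g)$ does not depend on the profile.

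Next let $g^\lambda$ be an $\ep$-good homotopy. Apply Lemma \ref{family} with the constant family $\mu_{\delta,\eta}$, where $\delta\le\ep$. This gives a good homotopy from $F8(g^0)$ to $F8(g^1)$, which is exact if $g^\lambda$ is. So $F8$ is well defined on both sets of classes. Its definition involves neither $s$ nor the marking.
\end{proof}

Note that the bound on $|s|$ depends only on $\ep$, and not otherwise on $g$ or $M$.

\subsection{Marking a tangle}
Consider a tangle in a compact connected oriented three-manifold, with a distinguished Conway sphere in its boundary. Equip it with a holonomy perturbation defined by analytic functions, such as those in (\ref{words}). Its perturbed traceless representations form a compact analytic set. Finitely many characters therefore embed its character variety $\mathcal R$ as a compact subanalytic subset of some $\RR^N$. We include among them the three characters which embed $P$ in $\RR^3$. Let $M^-$ be the top stratum of the character variety of the remaining boundary components.

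\begin{corollary}\label{tangles}
Let $L\subset\mathcal R$ be any subanalytic real analytic submanifold on which restriction to the boundary is a Lagrangian immersion $g:L\to M^-\times P^*$. Glue the earring or bypass tangle to the distinguished sphere, with $s\ne0$ small. Then the part of the new character variety lying over $L$ is diffeomorphic to $DL_\delta$, and its restriction map is joined to $F8(g)$ by an exact Lagrangian regular homotopy.
\end{corollary}

\begin{proof}
The immersion $g$ is good by Proposition \ref{examples}(2). Since $\pi_0$ misses the corners, every representation of the marked tangle is irreducible on the gluing sphere. Its stabilizer there is $\pm1$, so there is no gluing parameter. By van Kampen's theorem, the part of the new variety over $L$ is the fiber product of $g_0$ and $\pi_0$, with restriction map $(u_s)_*(g)$. Now apply Theorem \ref{B}.
\end{proof}

\section{Illustration by example}

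\subsection{Curves}
Let $M$ be a point. For an immersed circle and small $\delta$ we have $L_\delta=L$, so $F8(g)$ consists of two copies of $g$.

The good arcs of \cite{HK} fall under Proposition \ref{examples}(1). For such an arc, $DL_\delta$ is a circle which runs along the arc, turns around the terminal corner, runs back, and turns around the initial corner. The parameter $t$ is traversed in opposite directions at the two ends, so the two turns have opposite senses. This is the figure eight of \cite{HK}.

Exactness adds information which regular homotopy does not see. For the form $\vartheta$ in the proof of Theorem \ref{C}, the curve obtained from an arc has period zero. Each of the two curves obtained from a circle has the same period as that circle.

\subsection{Two Conway spheres}
Let $M=P^*$. Suppose that a tangle has two Conway spheres as its boundary, and that its character variety consists of a Lagrangian surface $L$ as in Corollary \ref{tangles} together with finitely many points lying over pairs of corners. This is the situation anticipated in \cite[\S8.2]{HK}. Suppose that $L$ is connected and orientable, with genus $k$ and $n\ge1$ ends, each tending to one of these points.

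Marking either sphere produces a closed surface of genus $2k+n-1$. Its two halves follow $L$, and they are joined by one twisted tube for each end. No transversality assumption at the ends is needed. For the product tangle, $L$ is the diagonal and $(k,n)=(0,4)$, so we recover genus three.

\section{Some questions and problems}

\subsection{} Which bounding cochains of $u_s$ involve the six double points? The proof of Theorem \ref{C} excludes teardrops, but it does not count polygons with two or more branch switches.

\subsection{} Lagrangian surgery often represents a mapping cone. Theorem \ref{A} suggests that $u_s$, with bounding cochain zero, acts on the wrapped Fukaya category of $P^*$ as the cone of the natural transformation given by the four simple loops around the corners. We have not proved this. Compare the discussion of Khovanov homology in \cite[\S11]{CHKK}.

\subsection{} For a marked product tangle with more than four strands, the singular points of the boundary character variety are not orbifold points. Is there a normal form which replaces $\Delta_+\#\Delta_-$?

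\end{document}
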